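\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\On}{On}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}

\title{An Identity Crisis from Within}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa$ be strongly compact. We show that there is an inner model in which $\kappa$ is both strongly compact and the least measurable. It is obtained by iterating $V$ and adjoining the critical points, which are generic for a Magidor iteration of Prikry forcings. From a supercompact cardinal we similarly obtain an inner model of level by level inequivalence. This settles two problems left open by Apter, Gitman and Hamkins. We then address two questions of V\"a\"an\"anen and Welch: given also a proper class of inaccessibles, we force a universe with a supercompact cardinal in which no proper inner model has the correct cardinals.
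\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Apter, Gitman and Hamkins \cite{AGH}:

\begin{quotation}
Suppose some cardinal is strongly compact up to a weakly iterable cardinal. Then there is an inner model in which the least measurable is strongly compact.
\end{quotation}

The conclusion is Magidor's ``identity crisis'' \cite{Magidor}, which can be \emph{forced} from a single strongly compact cardinal. The question raised in \cite{AGH} is whether a feature that can be forced from a large cardinal must already hold in an inner model whenever that cardinal exists. The theorem above leaves this open, since its hypothesis has greater consistency strength than a strongly compact. From a strongly compact alone, \cite{AGH} obtains only an inner model in which the measurables are bounded below a strongly compact. The same gap is left for a second feature, first forced by Apter \cite{Apter}.

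\begin{definition}
\emph{Level by level inequivalence} holds if there is a supercompact cardinal, and for every measurable $\delta$ which is not supercompact there is some $\lambda>\delta$ such that $\delta$ is $\lambda$-strongly compact but not $\lambda$-supercompact.
\end{definition}

In \cite{AGH}, an inner model of this statement is built from a cardinal which is supercompact up to a weakly iterable cardinal.

We shall close both gaps. The idea comes from Henney-Turner and Welch \cite{HW}, who build on \cite{Welch}. They analyse $L[R]$, for certain classes $R$ of regular cardinals, by iterating a mouse so that every measurable which is left behind has an $\omega$-sequence of critical points attached to it. These sequences are generic over the iterate for a Magidor iteration. The generic extension is therefore an inner model, although its generic is very far from being chosen freely. We put $V$ in place of the mouse. Our first result is the following.\\

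\noindent{\bf Theorem \ref{thm:least}} {\em Let $\kappa$ be strongly compact. There is an iteration $\pi:V\to M$ by normal measures, with $\pi(\kappa)=\kappa$, whose critical points form a generic sequence $S$ over $M$. In the inner model $M[S]$, $\kappa$ is strongly compact and is the least measurable.}\\

For the second we use a Magidor iteration in which the generic decides which measurables are to be singularised.\\

\noindent{\bf Theorem \ref{thm:ineq}} {\em Let $\kappa$ be supercompact. There is an inner model in which $\kappa$ is supercompact and level by level inequivalence holds.}\\

Neither theorem assumes anything about cardinal arithmetic. Both hypotheses are optimal: in the terminology of \cite{AGH}, each feature is internally equiconsistent with the corresponding large cardinal.

It is natural to ask whether such inner models can be chosen to have the same cardinals as $V$.

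\begin{definition}
A transitive model $N$ is \emph{cardinal correct} if every cardinal of $N$ is a cardinal of $V$. We write $\Card$ for the class of cardinals.
\end{definition}

V\"a\"an\"anen and Welch \cite{VW} proved that if $V=L[E]$ and there is no inner model with a Woodin cardinal, then $V$ has no proper cardinal correct inner model, and the relation $x=\pow(y)$ is $\Sigma_1(\Card)$. They ask how large a cardinal is compatible with the second conclusion, and whether the first can hold at the level of a supercompact \cite[Questions 3 and 4]{VW}.\\

\noindent{\bf Theorem \ref{thm:rigid}} {\em Assume $\GCH$ and that there is a proper class of inaccessibles, and let $\lambda$ be an infinite cardinal. There is a class forcing which adds no subsets of $\lambda$ and preserves all supercompact cardinals above $\lambda$, and after which there is no proper cardinal correct inner model and $x=\pow(y)$ is $\Sigma_1(\Card)$.}\\

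So both conclusions are compatible with supercompact cardinals. They are also compatible with Woodin, huge and rank-into-rank cardinals, which we can simply leave below $\lambda$. This last proof is a direct forcing argument. It uses inaccessibles above the supercompact, and we do not know whether these can be avoided.

Throughout, inner models satisfy $\ZFC$. Those we construct are definable from set parameters.

\section{Magidor Iterations and Pure Conditions}

A condition in Prikry forcing consists of a finite stem and a measure one set. A \emph{direct extension} shrinks the set and keeps the stem. We regard the condition of the trivial forcing as having an empty stem.

\begin{definition}\label{def:magidor}
A \emph{Magidor iteration} of length $\kappa$ is given by posets $\PP_\delta$ ($\delta\leq\kappa$) and names $\dot\QQ_\delta$ ($\delta<\kappa$) such that:
\begin{enumerate}
\item $\PP_\delta$ forces that $\dot\QQ_\delta$ is either trivial or the Prikry forcing of a normal measure on $\delta$;
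\item $\PP_\delta$ consists of the sequences $p=\langle p_\gamma:\gamma<\delta\rangle$ of names for elements of the $\dot\QQ_\gamma$ for which the set
\[
\supp(p)=\{\gamma: p_\gamma\text{ is not forced to have an empty stem}\}
\]
is finite;
\item $q\leq p$ if $q\res\gamma\Vdash q_\gamma\leq p_\gamma$ for all $\gamma$. This extension is \emph{direct} if it is forced to be direct at every coordinate.
\end{enumerate}
We write $\PP$ for $\PP_\kappa$, and call $p$ \emph{pure} if $\supp(p)=\emptyset$.
\end{definition}

Which alternative holds in (1) may depend on the generic. We use names of least possible rank, so $\PP_{\delta+1}$ has rank below the least inaccessible above $\delta$, if there is one. Consequently, if $j:V\to N$ has critical point $\kappa$, then $j(\PP)$ has $\PP$ as an initial segment, and for $p\in\PP$,
\begin{equation}\label{eq:j}
j(p)\res\kappa=p\qquad\text{and}\qquad\supp(j(p))=\supp(p)\subseteq\kappa.
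\end{equation}

\begin{fact}[{\cite{Magidor}, \cite[\S6.1]{Gitik}}]\label{fact:prikry}
For $\beta\leq\kappa$, $\PP$ factors as $\PP_\beta*\dot\PP_{\beta,\kappa}$, where $\PP_{\beta,\kappa}$ is the Magidor iteration of the remaining stages. Given a statement of the forcing language, every condition of $\PP_{\beta,\kappa}$ has a direct extension which decides it.
\end{fact}

Let $G$ be $\PP_\beta$-generic. We say that a statement of the forcing language of $\PP$ holds \emph{purely over $G$} if, in $V[G]$, some pure condition of $\PP_{\beta,\kappa}$ forces it.

\begin{lemma}\label{lem:pure}
Let $G$ be $\PP_\beta$-generic.
\begin{enumerate}
\item The statements which hold purely over $G$ form a complete consistent theory.
\item If $p\res\beta\in G$, $\supp(p)\subseteq\beta$ and $p\Vdash\varphi$, then $\varphi$ holds purely over $G$.
\item Suppose that, over $V[G]$, every stage $\gamma$ with $\beta\leq\gamma\leq\eta$ is trivial. If $\varphi(\check\xi)$ holds purely over $G$ for each $\xi<\eta$, then so does $\forall\xi<\check\eta\ \varphi(\xi)$. Moreover, $\PP_{\beta,\kappa}$ adds no subsets of $\eta$.
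\end{enumerate}
\end{lemma}

\begin{proof}
Two direct extensions of one condition have a common direct extension, obtained by intersecting the measure one sets at each coordinate. With Fact \ref{fact:prikry} this gives (1), and (2) is immediate from the factorisation. In (3), all the measures in $\PP_{\beta,\kappa}$ are closed under intersections of length $\eta$. So any $\eta$ direct extensions of one condition have a common direct extension. Both assertions follow, the second by Fact \ref{fact:prikry}.
\end{proof}

Note that the hypothesis of (3) is vacuous when $\eta<\beta$. The next lemma is Magidor's method for extending measures.

\begin{lemma}\label{lem:lift}
Let $G$ be $\PP$-generic, let $j:V\to N$ be an embedding of $V$ with critical point $\kappa$, and let $\lambda\geq\kappa$.
\begin{enumerate}
\item If $j[\lambda]\subseteq s\in j(\pow_\kappa(\lambda))$, then $\kappa$ is $\lambda$-strongly compact in $V[G]$.
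\item If moreover $s=j[\lambda]$, and the stages of $j(\PP)$ in $[\kappa,\lambda]$ are trivial over $N[G]$, then $\kappa$ is $\lambda$-supercompact in $V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof ``purely'' refers to $j(\PP)$ over $N[G]$. By (\ref{eq:j}) and Lemma \ref{lem:pure}(2), whenever $V[G]\vDash\varphi(\dot X^G)$, the statement $\varphi(j(\dot X))$ holds purely. So by Lemma \ref{lem:pure}(1) we may define a fine ultrafilter $\mathcal U$ on $\pow_\kappa(\lambda)$ in $V[G]$ by
\[
\dot X^G\in\mathcal U\iff \check s\in j(\dot X)\text{ holds purely}.
\]
A sequence of fewer than $\kappa$ names is mapped pointwise by $j$. Hence $\mathcal U$ is $\kappa$-complete, by Lemma \ref{lem:pure}(3).

For (2), let $f=\dot f^G$ be a choice function on $\pow_\kappa(\lambda)\setminus\{\emptyset\}$. Then $j(\dot f)(\check s)\in\check s$ holds purely. By Lemma \ref{lem:pure}(3) with $\eta=\lambda$, the statements $j(\dot f)(\check s)\neq\check\xi$ for $\xi\in s$ cannot all hold purely. So $j(\dot f)(\check s)$ is purely equal to $j(\zeta)$ for some $\zeta<\lambda$, and $f$ takes the value $\zeta$ on a set in $\mathcal U$. Thus $\mathcal U$ is normal.
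\end{proof}

Now let $C$ be the set of measurables below $\kappa$. For $\delta\in C$ fix a normal measure $U_\delta$ on $\delta$ with $C\cap\delta\notin U_\delta$. The \emph{standard iteration} has a nontrivial stage at exactly the members of $C$. At $\delta$ it uses the extension of $U_\delta$ defined as in the proof above, from the ultrapower map of $U_\delta$, with $\delta$ in place of $s$. We need two theorems about it.

\begin{fact}[Magidor \cite{Magidor}]\label{fact:magidor}
If $\kappa$ is strongly compact, then the standard iteration forces that $\kappa$ is strongly compact and is the least measurable.
\end{fact}

\begin{fact}[{Ben-Neria \cite{BN}; see \cite[\S2]{HW}}]\label{fact:mathias}
Let $S=\langle S_\delta:\delta\in C\rangle$ lie in an outer model, where each $S_\delta$ is cofinal in $\delta$ and has order type $\omega$. Then $S$ is generic over $V$ for the standard iteration if and only if:
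\begin{enumerate}
\item for every $X\in\prod_{\delta\in C}U_\delta$ in $V$, there are only finitely many pairs $(\delta,\nu)$ with $\nu\in S_\delta\setminus X_\delta$;
\item there are only finitely many tuples $\nu\leq\nu'<\delta<\delta'$ with $\nu\in S_\delta$ and $\nu'\in S_{\delta'}$.
\end{enumerate}
\end{fact}

\section{Generating the least measurable}

\begin{theorem}\label{thm:least}
Let $\kappa$ be strongly compact. There is an iteration $\pi:V\to M$ by normal measures, with $\pi(\kappa)=\kappa$, whose critical points form a generic sequence $S$ over $M$. In the inner model $M[S]$, $\kappa$ is strongly compact and is the least measurable.
\end{theorem}

Each ultrapower creates new measurables below the image of its critical point, and these must be dealt with in turn. So we first have to see that the process catches up with itself without moving $\kappa$.

\subsection{Iterating $V$}

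Let $C$ and $\vec U=\langle U_\delta:\delta\in C\rangle$ be as above. We define a linear iteration $\langle M_\alpha,\pi_{\alpha,\beta}\rangle$ of $M_0=V$, with critical points $\kappa_\alpha$ and direct limits at limit stages. All the models of such an iteration are well-founded. Write $C_\alpha=\pi_{0,\alpha}(C)$.

At stage $\alpha$, say that an earlier stage $\beta$ \emph{belongs to} $\delta\in C_\alpha$ if $\pi_{\beta,\alpha}(\kappa_\beta)=\delta$. Call $\delta$ \emph{finished} if infinitely many stages belong to it. The rule is:

\begin{quotation}
Let $\kappa_\alpha$ be the least unfinished member of $C_\alpha$, and let $M_{\alpha+1}$ be the ultrapower of $M_\alpha$ by $\pi_{0,\alpha}(\vec U)(\kappa_\alpha)$. If every member of $C_\alpha$ is finished, stop.
\end{quotation}

The image of a finished cardinal is finished, and so is never used again. Hence the stages belonging to any one cardinal have order type at most $\omega$.

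\begin{lemma}\label{lem:threads}
\begin{enumerate}
\item The critical points are strictly increasing.
\item Suppose $\beta_0<\beta_1<\cdots$ belong to $\delta\in C_\alpha$, and let $\beta=\sup_n\beta_n$. Then $\delta=\sup_n\kappa_{\beta_n}$, and $\pi_{\beta,\alpha}$ is the identity on $\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\beta<\alpha$, and let $\delta\in C_\alpha$ with $\delta\leq\kappa_\beta$. Inductively $\pi_{\beta+1,\alpha}$ fixes $\delta$, so $\delta\in C_{\beta+1}$. By the choice of $\vec U$ we have $\kappa_\beta\notin C_{\beta+1}$. Hence $\delta\in C_\beta\cap\kappa_\beta$. So $\delta$ was finished at stage $\beta$ and has not moved since, and it cannot be $\kappa_\alpha$.

(2) For $m<n$ we have $\pi_{\beta_m,\beta_n}(\kappa_{\beta_m})=\kappa_{\beta_n}$. As $M_\beta$ is a direct limit, the ordinal $\bar\delta=\pi_{\beta_0,\beta}(\kappa_{\beta_0})$ equals $\sup_n\kappa_{\beta_n}$. It is finished at stage $\beta$. So if $\beta<\alpha$, then $\kappa_\beta>\bar\delta$ by (1). Therefore $\pi_{\beta,\alpha}$ is the identity on $\bar\delta+1$, and $\delta=\bar\delta$.
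\end{proof}

\begin{lemma}\label{lem:stop}
The iteration stops at some stage $\theta\leq\kappa$, and $\pi_{0,\theta}(\kappa)=\kappa$.
\end{lemma}

\begin{proof}
An inaccessible $\kappa$ is fixed by any iteration of length less than $\kappa$ using measures on cardinals below $\kappa$. So by induction $\pi_{0,\alpha}(\kappa)=\kappa$ and $\kappa_\alpha<\kappa$ for $\alpha<\kappa$. We may therefore assume that $M_\kappa$ is defined. The $\kappa_\alpha$ for $\alpha<\kappa$ are then cofinal in $\kappa$.

Suppose $\pi_{0,\kappa}(\kappa)>\kappa$. Then $\kappa=\pi_{\beta,\kappa}(\delta)$ for some $\beta,\delta<\kappa$. For $\beta\leq\alpha<\kappa$ put $\delta_\alpha=\pi_{\beta,\alpha}(\delta)<\kappa$. Since $\delta_\alpha$ is moved by $\pi_{\alpha,\kappa}$, we have $\delta_\alpha\geq\kappa_\alpha$. By regularity, $\pi_{\alpha,\kappa}[\delta_\alpha]\subseteq\kappa_{h(\alpha)}$ for some $h(\alpha)<\kappa$.

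Let $\alpha\in(\beta,\kappa)$ be a limit ordinal closed under $h$. Any $\xi<\delta_\alpha$ has the form $\pi_{\gamma,\alpha}(\bar\xi)$ with $\beta\leq\gamma<\alpha$ and $\bar\xi<\delta_\gamma$. Thus $\xi\leq\pi_{\gamma,\kappa}(\bar\xi)<\kappa_\alpha$. It follows that $\delta_\alpha=\kappa_\alpha$. But then uncountably many stages belong to the same member of $C_\kappa$, which is impossible.

So $\pi_{0,\kappa}(\kappa)=\kappa$. Every member of $C_\kappa$ now lies below some $\kappa_\alpha$, and is therefore finished.
\end{proof}

\subsection{The generic sequence}

Put $M=M_\theta$ and $\pi=\pi_{0,\theta}$. For $\delta\in C_\theta$ let
\[
S_\delta=\{\kappa_\beta:\beta<\theta\text{ and }\pi_{\beta,\theta}(\kappa_\beta)=\delta\}.
\]
By Lemma \ref{lem:threads}, this is cofinal in $\delta$ and has order type $\omega$. The following is the genericity lemma of \cite[\S2]{HW}, which is stated there for mice. We include a proof for iterates of $V$. For the case of a discrete set of measurables, see Fuchs \cite{Fuchs}.

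\begin{lemma}\label{lem:generic}
$S=\langle S_\delta:\delta\in C_\theta\rangle$ is generic over $M$ for the standard iteration of $\pi(\vec U)$.
\end{lemma}

\begin{proof}
We verify the conditions of Fact \ref{fact:mathias}, beginning with (2). Suppose $\kappa_\alpha\leq\kappa_\beta<\delta<\delta'$, where $\kappa_\alpha\in S_\delta$ and $\kappa_\beta\in S_{\delta'}$. Then $\alpha<\beta$, and $\pi_{\alpha,\beta}(\kappa_\alpha)<\kappa_\beta$ by elementarity of $\pi_{\beta,\theta}$. That ordinal is never moved again, so $\delta<\kappa_\beta$, a contradiction. Thus there are no such tuples.

Suppose (1) fails for some $X\in M$. Choose $\beta_0<\beta_1<\cdots$ and $\delta_n$ with $\kappa_{\beta_n}\in S_{\delta_n}\setminus X_{\delta_n}$. Let $\beta=\sup_n\beta_n$ and $\eta=\sup_n\kappa_{\beta_n}$. If $m<n$ and $\delta_m\geq\eta$, the previous paragraph gives $\delta_n\leq\delta_m$. After passing to a subsequence, then, either all $\delta_n$ are below $\eta$ or they are all equal. In the second case their common value is $\eta$, by Lemma \ref{lem:threads}(2). In both cases $\pi_{\beta,\theta}$ fixes each $\delta_n$ and all of its subsets.

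The iteration from stage $\beta$ onwards has no critical point below $\eta$, so $M_\beta$ and $M$ have the same subsets of $\eta$. Hence $X\res(\eta+1)\in M_\beta$, and it equals $\pi_{\beta_n,\beta}(Y)$ for some $n$ and some $Y\in M_{\beta_n}$. Put $Z=Y(\kappa_{\beta_n})$. Then $\pi_{\beta_n,\theta}(Z)=X_{\delta_n}$, so $Z$ belongs to the measure used at stage $\beta_n$. By normality $\kappa_{\beta_n}\in\pi_{\beta_n,\beta_n+1}(Z)$. The later maps fix $\kappa_{\beta_n}$, so $\kappa_{\beta_n}\in X_{\delta_n}$. This contradicts the choice of $\beta_n$.
\end{proof}

Since $S\in V$, the extension $M[S]$ is an inner model. By Lemma \ref{lem:stop}, $\kappa$ is strongly compact in $M$, and $C_\theta$ is the set of measurables of $M$ below it. Applying Fact \ref{fact:magidor} in $M$ completes the proof of Theorem \ref{thm:least}.

\section{Letting the generic choose}

To keep $\kappa$ supercompact we must spare many measurables, and we shall let the generic decide which. Fact \ref{fact:mathias} does not cover such iterations. However, one feature of the last section suggests a substitute. If $X\in\prod_{\delta\in C}U_\delta$, then $S_\delta\subseteq\pi(X)_\delta$ for \emph{every} $\delta\in C_\theta$: the critical points obey every restriction on measure one sets that is made in $V$. We can take this as the definition of the model, using a Boolean ultrapower.

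\begin{fact}[{\cite{HS}; see \cite[\S2]{AGH}}]\label{fact:boolean}
Let $\mathcal D$ be a countably complete ultrafilter on a complete Boolean algebra $\BB$. Then $V^\BB/\mathcal D$ is well-founded and set-like, and it satisfies exactly those statements whose Boolean values lie in $\mathcal D$. Its transitive collapse has the form $M[G]$, where $x\mapsto[\check x]$ is an elementary embedding $i:V\to M$ and $G$ is $i(\BB)$-generic over $M$.
\end{fact}

In \cite{AGH}, such ultrafilters are obtained from a strongly compact $\kappa$, for forcings which can be made to add no subsets of any given $\gamma<\kappa$. Our forcings have to act at the least measurable, but they come with an ultrafilter of their own.

\begin{lemma}\label{lem:ultrapower}
Let $\PP$ be a Magidor iteration of measurable length $\kappa$. Then there is an elementary $i:V\to M$ with $i(\kappa)=\kappa$, and a filter $G\in V$ which is $i(\PP)$-generic over $M$.
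\end{lemma}

\begin{proof}
Let $\BB$ be the completion of $\PP$, and let $\mathcal D$ consist of those elements which lie above a pure condition. By Lemma \ref{lem:pure} with $\beta=0$ and $\eta=\omega$, this is a countably complete ultrafilter. Take $i$, $M$ and $G$ from Fact \ref{fact:boolean}. It remains to show that $i(\kappa)=\kappa$.

First let $\beta<\kappa$, and let $\dot\alpha$ name an ordinal below $\beta$. By Lemma \ref{lem:pure}, after forcing with $\PP_{\beta+1}$ some pure condition of the tail decides $\dot\alpha$. A name for such a tail gives a pure condition of $\PP$, which forces $\dot\alpha$ to equal a $\PP_{\beta+1}$-name. There are fewer than $\kappa$ such names up to equivalence, so $i(\beta)<\kappa$.

Next let $\dot\alpha$ name an ordinal below $\kappa$. We show that $[\dot\alpha]<i(\beta)$ for some $\beta<\kappa$. Otherwise, for each $\beta<\kappa$ there is a pure $p^\beta$ forcing $\dot\alpha\geq\beta$. Let $j:V\to N$ have critical point $\kappa$, and let $r$ be the term of index $\kappa$ in $j(\langle p^\beta:\beta<\kappa\rangle)$. Then $r$ is pure and forces $j(\dot\alpha)\geq\kappa$. Choose $q\leq r\res\kappa$ in $\PP$ and $\beta<\kappa$ such that $q\Vdash\dot\alpha=\beta$. By (\ref{eq:j}), $j(q)$ is compatible with $r$. But $j(q)$ forces $j(\dot\alpha)=\beta$, a contradiction.
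\end{proof}

This lemma also gives a second construction of an inner model in which $\kappa$ is the least measurable, though without the description by critical points.

\begin{theorem}\label{thm:ineq}
Let $\kappa$ be supercompact. There is an inner model in which $\kappa$ is supercompact and level by level inequivalence holds.
\end{theorem}

The proof keeps a measurable only if it already has the property we want. This is in the spirit of the ``trial by fire'' of Apter and Hamkins \cite{AH}.

\begin{proof}
We may assume there is no measurable above $\kappa$. For if $\mu$ is the least one, iterate a normal measure on $\mu$ through the ordinals. The union of the images of $V_\mu$ is an inner model which is an elementary extension of $V_\mu$, and we can work there.

For $\delta<\kappa$, let $\delta'<\kappa$ be the least measurable of $V$ above $\delta$. Define a Magidor iteration $\PP$ of length $\kappa$ by the following rule, applied in $V[G_\delta]$:

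\begin{quotation}
Call $\delta$ \emph{spared} if there is a regular $\lambda\in(\delta,\delta')$ such that $\delta$ is $\lambda$-strongly compact but not $\lambda$-supercompact. If $\delta$ is measurable and is not spared, then $\QQ_\delta$ is the Prikry forcing of some normal measure on $\delta$. Otherwise $\QQ_\delta$ is trivial.
\end{quotation}

The stages in $(\delta,\delta')$ are all trivial, by induction and the L\'evy--Solovay theorem. Let $G$ be $\PP$-generic. By Lemma \ref{lem:pure}(3), $V[G]$ and $V[G_{\delta+1}]$ have the same sets of rank less than $\delta'$.

Suppose $\delta<\kappa$ is measurable in $V[G]$. Then it is measurable in $V[G_{\delta+1}]$. So $\QQ_\delta$ was trivial and $\delta$ was measurable in $V[G_\delta]$, which means that $\delta$ was spared. The same $\lambda<\delta'$ witnesses inequivalence at $\delta$ in $V[G]$. By the L\'evy--Solovay theorem again, $V[G]$ has no measurables above $\kappa$.

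We now show that $\kappa$ is supercompact in $V[G]$. It is strongly compact by Lemma \ref{lem:lift}(1). Suppose that it fails to be $\lambda$-supercompact, where we may take $\lambda>|\PP|$ to be regular. In $V$, let $j:V\to N$ witness that $\kappa$ is $|V_{\lambda+\omega}|$-supercompact. Then $N[G]$ and $V[G]$ have the same ultrafilters on $\pow_\kappa(\lambda)$. So in $N[G]$, $\kappa$ is $\lambda$-strongly compact but not $\lambda$-supercompact. Also, $N$ has no measurables in $(\kappa,\lambda]$. Hence $\kappa$ is spared in $j(\PP)$, and all the stages of $j(\PP)$ in $[\kappa,\lambda]$ are trivial over $N[G]$. By Lemma \ref{lem:lift}(2), $\kappa$ is $\lambda$-supercompact in $V[G]$ after all.

Thus $\PP$ forces that $\kappa$ is supercompact and that level by level inequivalence holds. By Lemma \ref{lem:ultrapower}, both statements are true in an inner model.
\end{proof}

\section{Keeping the cardinals}

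We finish by showing that the models above cannot in general be cardinal correct, because $V$ may be the only inner model which is.

\begin{theorem}\label{thm:rigid}
Assume $\GCH$ and that there is a proper class of inaccessibles, and let $\lambda$ be an infinite cardinal. There is a class forcing which adds no subsets of $\lambda$ and preserves all supercompact cardinals above $\lambda$, and after which there is no proper cardinal correct inner model and $x=\pow(y)$ is $\Sigma_1(\Card)$.
\end{theorem}

We code the universe into the continuum function, following McAloon \cite{McAloon}. Ordinarily an inner model need not be able to read such a code, since it may satisfy $\GCH$ where $V$ does not. We prevent this with the familiar observation that $2^\mu=\mu^+$ produces a weak Kurepa tree. The closest earlier rigidity result of this kind that we know is due to Veli\v{c}kovi\'c \cite{Vel}: under Martin's Maximum, an inner model which computes $\omega_2$ correctly contains $\pow(\omega_1)$.

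A \emph{weak Kurepa tree on $\mu^+$} is a tree of height and size $\mu^+$ with at least $\mu^{++}$ cofinal branches. A poset is \emph{$\mu$-directed closed} if its directed subsets of size less than $\mu$ have lower bounds.

\begin{fact}[{Mitchell \cite{Mitchell}; see also \cite{Abraham}}]\label{fact:mitchell}
Suppose $\mu^{<\mu}=\mu<\theta$ and $\theta$ is inaccessible. There is a poset $\MM(\mu,\theta)$, uniformly definable over $V_\theta$ from $\mu$, which is $\mu$-directed closed and $\theta$-c.c., and whose first coordinate adds an $\Add(\mu,1)$-generic. It preserves $\mu^+$, and forces that $2^\mu=\mu^{++}=\theta$ and that there is no weak Kurepa tree on $\mu^+$.
\end{fact}

\subsection{The forcing}

Write $\lambda=\aleph_\gamma$. Let $\nu_0=\lambda$, let $\nu_{\xi+1}$ be the least inaccessible above $\nu_\xi$, and take suprema at limits. Put $\mu_\xi=\nu_\xi^+$. Call $\rho$ a \emph{closure point} if $\nu_\rho=\rho$.

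We define an iteration $\langle\RR_\xi:\xi\in\On\rangle$, with direct limits at inaccessible closure points and inverse limits elsewhere. At stage $\xi$ we have a bit $c(\xi)$, and we force with
\[
\MM(\mu_\xi,\nu_{\xi+1})\ \text{ if }c(\xi)=1,\qquad
\Col(\mu_\xi^+,{<}\nu_{\xi+1})\ \text{ if }c(\xi)=0.
\]
If $\rho$ is a closure point, then $c(\rho)=1$, and we let $A_\rho:\rho^+\to2$ be the first Cohen generic added at stage $\rho$. For $\rho<\xi<\rho^+$ we set $c(\xi)=A_\rho(\xi)$. All other bits are $1$.

Let $G$ be generic for the whole iteration. By the usual factor lemma for such iterations \cite[\S7]{Cummings}, the tail from stage $\xi$ is $\mu_\xi$-directed closed in $V[G_\xi]$. In particular $V[G]\vDash\ZFC$, and no subsets of $\lambda$ are added. The first part of the next lemma, proved along with the definition, shows that Fact \ref{fact:mitchell} applies at every stage.

\begin{lemma}\label{lem:pattern}
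\begin{enumerate}
\item $\RR_\xi$ has size at most $\nu_\xi^+$. It preserves all cardinals from $\nu_\xi$ upwards, and $\GCH$ at each of them.
\item In $V[G]$ we have $\nu_\xi=\aleph_{\gamma+3\cdot\xi}$.
\item In $V[G]$, if $c(\xi)=0$ then $2^{\mu_\xi}=\mu_\xi^+$, and if $c(\xi)=1$ then there is no weak Kurepa tree on $\mu_\xi^+$.
\item If $\rho$ is a closure point and $x\subseteq\rho$ lies in $V[G]$, then there is $\xi<\rho^+$ such that $x=\{\zeta<\rho:c(\xi+\zeta)=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\xi$, and write $\nu=\nu_\xi$. If $\xi$ is a successor, then $\RR_\xi$ is $\nu$-c.c.\ and has size $\nu$. If $\xi$ is a limit, then by closure of the tails $\nu$ remains a strong limit cardinal. If $\nu$ is moreover regular, then it is an inaccessible closure point and $|\RR_\xi|=\nu$. In these cases the claim follows by counting names.

If $\nu$ is singular, then $|\RR_\xi|\leq2^\nu=\nu^+$. Every sequence of ordinals of length less than $\nu$ in $V[G_\xi]$ lies in some $V[G_\zeta]$ with $\zeta<\xi$, where $\zeta$ depends only on the length. Since $|\RR_\zeta|<\nu$, no such sequence is cofinal in $\nu^+$, which is therefore preserved. For the same reason $2^\nu=\nu^{\cf(\nu)}=\nu^+$ in $V[G_\xi]$. Larger cardinals are again handled by counting names.

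(2) Either forcing at stage $\xi$ preserves $\mu_\xi$ and $\mu_\xi^+$, and turns $\nu_{\xi+1}$ into $\mu_\xi^{++}$. The later stages add no subsets of $\nu_{\xi+1}$.

(3) This holds in $V[G_{\xi+1}]$ by (1) and Fact \ref{fact:mitchell}, and it persists for the reason just given.

(4) We have $x\in V[G_\rho]$, and $A_\rho$ is $\Add(\rho^+,1)$-generic over this model. By density, the characteristic function of $x$ occurs as a block of $A_\rho$ above $\rho$.
\end{proof}

\begin{lemma}\label{lem:sc}
If $\kappa>\lambda$ is supercompact in $V$, then it is supercompact in $V[G]$.
\end{lemma}

\begin{proof}
We use Silver's master condition argument. Note that $\kappa$ is an inaccessible closure point. Let $\xi>\kappa$ be a successor ordinal and put $\theta=\nu_\xi$. Let $j:V\to N$ be the ultrapower by a normal fine measure on $\pow_\kappa(\theta)$. Then $j(\RR_\kappa)$ has $\RR_\xi$ as an initial segment. Since $|\RR_\xi|=\theta$, the model $N[G_\xi]$ is closed under $\theta$-sequences in $V[G_\xi]$.

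The remainder of $j(\RR_\kappa)$ is therefore $\theta^+$-closed in $V[G_\xi]$. It has at most $|j(2^\theta)|=\theta^+$ dense subsets in $N[G_\xi]$. So we can build a generic $H$ for it in $V[G_\xi]$, and lift $j$ to a map $V[G_\kappa]\to N[G_\xi*H]$. The target is still closed under $\theta$-sequences.

Let $g$ be the part of $G_\xi$ from stage $\kappa$ onwards. Then $j[g]$ belongs to $N[G_\xi*H]$, is directed, and has size $\theta<j(\kappa)$. It thus has a lower bound. Below this bound we build a generic by the same counting argument, and lift $j$ to $V[G_\xi]$. So $\kappa$ is $\theta$-supercompact in $V[G_\xi]$. There $\theta^{<\kappa}=\theta$, and the rest of the forcing adds no $\theta$-sequences. Hence $\kappa$ is $\theta$-supercompact in $V[G]$, and $\theta$ can be arbitrarily large.
\end{proof}

\subsection{Reading the code}

\begin{lemma}\label{lem:read}
In $V[G]$, let $N$ be a cardinal correct transitive model of $\ZFC$, either a set or a class, with $\lambda\in N$. Then $\pow(y)\subseteq N$ for all $y\in N$.
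\end{lemma}

\begin{proof}
Let $\xi\in N$ and $\mu=\mu_\xi$. By Lemma \ref{lem:pattern}(2), $N$ identifies $\mu$ as $\aleph_{\gamma+3\cdot\xi+1}$. We claim that
\[
c(\xi)=1\iff N\vDash 2^\mu>\mu^+.
\]
If $N\vDash 2^\mu>\mu^+$, then $N$ contains an injection of the true $\mu^{++}$ into $\pow(\mu)$. So $c(\xi)=1$ by Lemma \ref{lem:pattern}(3). If instead $N\vDash 2^\mu=\mu^+$, then the tree $({}^{<\mu^+}2)^N$ has size $\mu^+$, and by Cantor's theorem in $N$ it has at least $\mu^{++}$ cofinal branches. It is thus a weak Kurepa tree in $V[G]$, and $c(\xi)=0$.

It follows that $c\res\xi\in N$ for every $\xi\in N$. By Lemma \ref{lem:pattern}(2), the closure points are unbounded in the ordinals of $N$. So by Lemma \ref{lem:pattern}(4), $N$ contains every subset of each of its ordinals. Since $N$ satisfies Choice, the lemma follows.
\end{proof}

In particular, the only cardinal correct inner model of $V[G]$ is $V[G]$ itself.

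The proof of Lemma \ref{lem:read} uses only finitely many axioms of $\ZFC$ in $N$. Let $T$ consist of these, together with the Power Set axiom and the negation of $\GCH$. A failure of $\GCH$ in a cardinal correct model is a true failure, and $\GCH$ holds up to $\lambda$ in $V[G]$. So every cardinal correct transitive model of $T$ contains $\lambda$. On the other hand $V[G]\vDash T$, since $c(0)=1$, and so by reflection $T$ holds in arbitrarily large rank initial segments of limit height. These are cardinal correct. Hence, in $V[G]$, $x=\pow(y)$ if and only if there is a transitive set $N\vDash T$ such that
\[
x,y\in N,\qquad \Card^N\subseteq\Card,\qquad N\vDash x=\pow(y).
\]
This is a $\Sigma_1(\Card)$ definition without parameters. With Lemma \ref{lem:sc}, it completes the proof of Theorem \ref{thm:rigid}.

\section{Open Questions}

Theorems \ref{thm:least} and \ref{thm:ineq} concern features which can be arranged by singularising measurables. The questions in \cite{AGH} about $\GCH$, $V=\mathrm{HOD}$ and the Proper Forcing Axiom are not of this kind, and we have not settled them. Nor does the rule in Section 4 seem to be reversible, since it is the failure of supercompactness which causes $\kappa$ to be spared.

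\begin{question}
If there is a supercompact cardinal, must there be an inner model with a supercompact cardinal and level by level \emph{equivalence} between strong compactness and supercompactness?
\end{question}

The coding in Section 5 spends one inaccessible on each bit, and makes $\GCH$ fail unboundedly often.

\begin{question}
Can a model with a supercompact cardinal and no proper cardinal correct inner model be obtained from one supercompact cardinal alone? Can such a model satisfy $\GCH$?
\end{question}

\end{document}
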